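\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BSS}{\mathcal{BSS}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the central limit theorem for multipower
variation of Brownian semistationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stable central limit theorem of
Barndorff-Nielsen, Corcuera and Podolskij for the multipower variations of
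\[
Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(\dd s),
\]
and of the theorem on Gaussian triangular arrays that underlies it. Two
applications of It\^o's formula express the Gaussian statistic through a
single Hessian matrix. The Hilbert--Schmidt norm of this matrix bounds all
moments, and its operator norm gives asymptotic normality and stability. The
volatility is then inserted by continuity of the Young integral. No chaos
expansion, fourth moment theorem, Meyer inequality or big-block argument is
used. The hypotheses on $g$ and $\sigma$ are the original ones. The original
hypothesis on an added drift is insufficient for powers greater than one; we
give a counterexample and supply a condition that repairs it.
\end{abstract}

\section{Introduction}

Brownian semistationary ($\BSS$) processes were proposed in \cite{BNS} as
models for turbulent velocities. Apart from a drift, such a process has the
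form
\begin{equation}\label{Y}
Y_t=\int_{-\infty}^t g(t-s)\sigma_s\,W(\dd s),
\end{equation}
with a deterministic kernel $g$ and a random volatility $\sigma$. Inference on
$\sigma$ relies on the stable central limit theorem for multipower variation
that is the main result of Barndorff-Nielsen, Corcuera and Podolskij
\cite[Theorem 4]{BCP}. As $Y$ is typically not a semimartingale, that theorem
has been approached through Wiener chaos and Malliavin calculus.

Our aim is to show that ordinary It\^o calculus is enough, if it is applied in
an auxiliary time. We regard the vector of all Gaussian increments as the
endpoint of a Brownian motion in high dimension. A multipower variation is an
even function of this vector, so after centering it is a double It\^o integral
of a Hessian. Two elementary matrix inequalities for the Hessian then give the
whole Gaussian theory, in a topology so strong that multiplication by the
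volatility is a continuous operation.

One part of \cite[Theorem 4]{BCP} cannot be proved as printed, because it is
false: the condition on the drift overlooks a cross term that appears when a
power exceeds one. We prove the printed statement for all powers when there is
no drift, and for all admitted drifts when no power exceeds one. In the
remaining case we prove it under a condition on the cross term.

Section~\ref{sec2} fixes notation and reviews earlier proofs. The Gaussian
theorem is stated in Section~\ref{sec3} and the theorem for $\BSS$ processes in
Section~\ref{sec4}. Section~\ref{sec5} contains the counterexample and
Section~\ref{sec6} some closing comments. Both theorems are proved in
Section~\ref{sec7}, without using any result of \cite{BCP}.

\section{Multipower variation}\label{sec2}

Fix $T>0$ and powers $p_l^j\ge0$, $1\le l\le k$, $1\le j\le d$, with
$p_+^j=\sum_l p_l^j>0$. Let $p$ be the smallest positive power and put
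$a=p\wedge1$. Define $f=(f_1,\dots,f_d)$ on $\R^k$ by
$f_j(x)=\prod_{l}|x_l|^{p_l^j}$, where $0^0=1$. The function $f$ is even,
$f_j$ is homogeneous of degree $p_+^j$, and with $m=\max_jp_+^j$,
\begin{equation}\label{holder}
|f(x)-f(y)|\le C|x-y|^a(1+|x|+|y|)^m .
\end{equation}
For a process $Z$ write $\Delta_i^nZ=Z_{i/n}-Z_{(i-1)/n}$. Given a
normalisation $\tau_n>0$, the vector of multipower variations of $Z$ is
\[
V(Z)_t^n=\frac1n\sum_{i=1}^{[nt]-k+1}
f\Bigl(\frac{\Delta_i^nZ}{\tau_n},\dots,
\frac{\Delta_{i+k-1}^nZ}{\tau_n}\Bigr).
\]

Central limit theorems for such statistics were obtained in \cite{BGJPS} for
continuous semimartingales and in \cite{BCPW} for integrals with respect to
Gaussian processes. For $\BSS$ processes, see \cite{BCP} and the later account
\cite{CHPP}. The route offered by the literature has three stages, each with
its own machinery.

First, finite-dimensional convergence in the Gaussian case is a version of the
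Breuer--Major theorem \cite{BM}. In \cite{BCP} it is proved by chaos
expansion, estimates of contractions and the fourth moment theorems of
\cite{NP,PT}. Second, moment bounds are needed for tightness. Nourdin and
Nualart \cite{NN} derive them, for a fixed stationary sequence, from an
iterated divergence representation and Meyer's inequalities. The recent papers
\cite{MPZ,MZ,BH} weaken the integrability that tightness in the Skorokhod space
requires, which is a different goal from ours. Third, the random weights are
handled by big blocks. The remainder in this step is delicate. It is controlled
by fractional calculus in \cite{CNP} and by discrete sewing in \cite{LT}.

Below, Lemma~\ref{lem1} and two matrix inequalities replace the first two
stages, and the third becomes an application of the continuous mapping theorem.
The ingredients have the following precedents. That the operator norm of a
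Hessian governs normal approximation is the idea of Chatterjee's second order
Poincar\'e inequality \cite{Cha}, of which \eqref{normal} is a variant. That
idea was applied to Breuer--Major theorems in \cite{NPR,Vid}, for $C^2$
functions and absolutely summable or integrable correlations; neither property
is assumed here. Normality is deduced from the concentration of a martingale
bracket in \cite{NP}. Weighted square functions of the Hessian of a heat
extension are used by Geiss and Toivola \cite{GT}, and our moment bound is an
adapted counterpart of the one in \cite{NN}. Young integration is considered
for weighted sums in \cite[Section~3]{CNP}, and is combined with weak
convergence in H\"older norm in, for instance, \cite{GL}. Finally,
Lemma~\ref{lem2} cuts the past into pieces as \cite{BCP} does, but with
explicit cutting points in place of an inductive construction.

\section{Multipower variation of Gaussian triangular arrays}\label{sec3}

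For each $n$ let $(X_{i,n})_{i\ge1}$ be a stationary sequence of jointly
Gaussian $N(0,1)$ variables, with correlation function $r_n$. Suppose that
\begin{equation}\label{corr}
r_n(l)\to\rho(l),\qquad r_n^2(l)\le\mathrm r(l)\quad(l\ge0),\qquad
\sum_{l=0}^\infty\mathrm r(l)<\infty .
\end{equation}
Let $(Q_i)$ be a centered stationary Gaussian sequence with covariance function
$\rho$, and put $\bX_i=(X_{i,n},\dots,X_{i+k-1,n})$ and
$\mathbf Q_i=(Q_i,\dots,Q_{i+k-1})$. As in \cite{BCP}, the covariance matrices
$\Sigma_n$ of $\bX_1$ and $\Sigma$ of $\mathbf Q_1$ are taken to be invertible
whenever \eqref{corr} is assumed. Set $\rho^{(n)}=E[f(\bX_1)]$ and
\begin{equation}\label{beta}
\beta=\lim_{n\to\infty}\frac1n\cov\Bigl(\sum_{i=1}^{n-k+1}f(\mathbf Q_i)\Bigr)
\in\R^{d\times d}.
\end{equation}
We work with the interpolated sums
\[
S_t^n=\sqrt n\int_0^t\bigl(f(\bX_{\lceil nu\rceil})-\rho^{(n)}\bigr)\,\dd u .
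\]
Let $\mathcal C^\eta$ be the closure of the smooth functions on $[0,T]$ in the
$\eta$-H\"older norm. This space is separable and contains every function that
is H\"older of some order greater than $\eta$.

\begin{theorem}\label{th1}
Assume \eqref{corr}. Then the limit \eqref{beta} exists, and for every
$\eta\in(0,1/2)$,
\[
S^n\stackrel{\mathcal L}{\longrightarrow}\beta^{1/2}B
\qquad\text{in }\mathcal C^\eta,
\]
where $B$ is a $d$-dimensional Brownian motion. If the whole array is jointly
Gaussian on $(\Omega,\mathcal F,P)$, the convergence is stable, with $B$
independent of $\mathcal F$. The same conclusions hold, in the uniform topology
on $[0,T]$, for
\begin{equation}\label{step}
\sqrt n\Bigl(\frac1n\sum_{i=1}^{[nt]-k+1}f(\bX_i)-\rho^{(n)}t\Bigr).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec7.3}.

\begin{remark}
Convergence in law of \eqref{step} is Theorem 2 of \cite{BCP}. The H\"older
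topology and the stability come from the same estimates.
\end{remark}

\section{Multipower variation for $\BSS$ processes}\label{sec4}

\subsection{Conditions}\label{sec4.1}

The setting is that of \cite[Section 4.1]{BCP}. On
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},P)$, let $W$ be an
$(\mathcal F_t)$-Brownian measure on $\R$ and let $\sigma$ be adapted and
c\`adl\`ag. The kernel $g\in L^2(\R)$ is not identically zero, vanishes on
$(-\infty,0]$ and is $C^1$ on $(0,\infty)$. Its derivative belongs to
$L^2((\varepsilon,\infty))$ for every $\varepsilon>0$, and $|g'|$ is
non-increasing on $(b,\infty)$ for some $b$, which we may take to be at least
$1$. We require $\int_{-\infty}^tg^2(t-s)\sigma_s^2\,\dd s<\infty$ a.s.\ for
$t\ge0$, so that \eqref{Y} is defined, and
\begin{equation}\label{J}
J_t=\int_1^\infty g'(s)^2\sigma_{t-s}^2\,\dd s<\infty\quad\text{a.s.},
\qquad t>0 .
\end{equation}
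Let $G$ be the process \eqref{Y} with $\sigma\equiv1$, and put
\[
\tau_n^2=E[(\Delta_1^nG)^2],\qquad X_{i,n}=\frac{\Delta_i^nG}{\tau_n},\qquad
\phi_n(x)=\frac{g(x)-g(x-1/n)}{\tau_n}.
\]
Then $\pi^n(\dd x)=\phi_n^2(x)\,\dd x$ is a probability measure. The symbols
$r_n$, $\rho^{(n)}$, $\beta$ and $S^n$ now refer to this array.

\medskip\noindent\textbf{(CLT)} Condition \eqref{corr} holds. There are
$\gamma\in(0,1]$ with $\gamma a>1/2$ and $\lambda<-1/a$ such that
\begin{align}
E[|\sigma_t-\sigma_s|^q]&\le C_q|t-s|^{q\gamma}
&&\text{for all $q>0$ and all $s,t$},\label{smooth}\\
\pi^n((n^{-\kappa},\infty))&=\mathrm O(n^{\lambda(1-\kappa)})
&&\text{for each }\kappa\in(0,1).\label{tail}
\end{align}
No uniformity in $\kappa$ is assumed.

\medskip
The observed process is $Z=Z_1+Z_2$, where $Z_2=Y$ and $Z_1$ is a drift. The
next two conditions are imposed for all $t>0$ and $1\le j\le d$.

\medskip\noindent\textbf{(D1)} For each $\iota\in\{1,2\}^k$ such that
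$\iota_l=1$ for some $l$ with $p_l^j>0$,
\[
\frac1{\sqrt n\,\tau_n^{p_+^j}}\sum_{i=1}^{[nt]-k+1}\prod_{l=1}^k
|\Delta_{i+l-1}^nZ_{\iota_l}|^{p_l^j}\stackrel{P}{\longrightarrow}0 .
\]
\textbf{(D2)} For each $l$ with $p_l^j>1$,
\[
\frac1{\sqrt n\,\tau_n^{p_+^j}}\sum_{i=1}^{[nt]-k+1}
|\Delta_{i+l-1}^nZ_1|\,|\Delta_{i+l-1}^nY|^{p_l^j-1}
\prod_{l'\ne l}|\Delta_{i+l'-1}^nY|^{p_{l'}^j}
\stackrel{P}{\longrightarrow}0 .
\]

\subsection{Limit theorem}

\begin{theorem}\label{th2}
Assume \textup{(CLT)}, \textup{(D1)} and \textup{(D2)}. Then, in the uniform
topology on $[0,T]$,
\begin{equation}\label{main}
\sqrt n\Bigl(V_j(Z)_t^n-\rho_j^{(n)}\int_0^t|\sigma_s|^{p_+^j}\,\dd s
\Bigr)_{1\le j\le d}\stackrel{\mathrm{st}}{\longrightarrow}
\int_0^tA_s^{1/2}\,\dd B_s ,
\end{equation}
where $A_s^{ij}=\beta_{ij}|\sigma_s|^{p_+^i+p_+^j}$ and $B$ is a
$d$-dimensional Brownian motion independent of $\mathcal F$.
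\end{theorem}

The proof is in Section~\ref{sec7.4}.

\subsection{Discussion of assumptions}

Conditions (CLT) and (D1) are among the hypotheses of \cite[Theorem 4]{BCP}.
There $p$ is the minimum of all the powers, which rules out zero powers; we
allow them. The only new hypothesis is (D2). It is void if no power exceeds
one, and trivial if $Z_1=0$. Section~\ref{sec5} shows that it cannot be
dropped.

Both drift conditions hold if $Z_1$ has locally Lipschitz paths. Indeed, by
Lemma~\ref{lem2} below, $|\Delta_i^nZ_1|/\tau_n$ is then a.s.\ of order
$n^{-\vartheta}$, uniformly in $i\le nt$, with $a\vartheta>1/2$. Each summand
contains such factors to a total power of at least $a$, and the other factors
have bounded moments after localisation.

\section{An example}\label{sec5}

Take $k=d=1$, the power $2$, $\sigma\equiv1$, $g(x)=x^{-1/3}\ee^{-x}$ for $x>0$,
and $Z_1(t)=W((0,t])$. We show that the hypotheses of \cite[Theorem 4]{BCP}
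hold and that \eqref{main} fails.

Here $|g'|$ is decreasing and $|g'(x)|\le Cx^{-4/3}$. The functions
$\chi_n(y)=n^{-1/3}\bigl(g(\frac yn)-g(\frac{y-1}n)\bigr)$ converge pointwise
on $(0,\infty)$ to $y^{-1/3}-(y-1)^{-1/3}1_{\{y>1\}}$. They are dominated by
\[
(y^{-1/3}+|y-1|^{-1/3})1_{\{y\le2\}}+Cy^{-4/3}1_{\{y>2\}},
\]
which lies in $L^1\cap L^2$. Hence
$\tau_n^2=n^{-1/3}\int\chi_n^2\asymp n^{-1/3}$, and
$r_n(l)=\int\chi_n(y)\chi_n(y+l)\,\dd y\big/\!\int\chi_n^2$ converges, the limit
being the correlation function of a fractional Gaussian noise. The domination
also gives $|r_n(l)|\le Cl^{-4/3}$ and
$\pi^n((\varepsilon,\infty))\le C(n\varepsilon)^{-5/3}$. So (CLT) holds with
$\gamma=1$ and $\lambda=-5/3$, and so does condition (LLN) of \cite{BCP}. The
expression in (D1) has mean at most $tn^{-1/2}\tau_n^{-2}=\mathrm O(n^{-1/6})$,
so (D1) holds. Therefore
\[
\sqrt n\bigl(V(Z)_1^n-V(Y)_1^n\bigr)
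=\frac2{\sqrt n\,\tau_n^2}\sum_{i=1}^n\Delta_i^nZ_1\,\Delta_i^nG+\mathrm o_P(1).
\]
The $i$th product has conditional mean $\int_0^{1/n}g\asymp n^{-2/3}$ given
$\mathcal F_{(i-1)/n}$, and second moment at most $3\tau_n^2/n$. Thus the first
term on the right has mean of order $n^{1/6}$ and variance at most
$12/(n\tau_n^2)\to0$. Since Theorem~\ref{th2} applies to $Y$, the left side of
\eqref{main} at $t=1$ tends to $+\infty$ in probability.

\section{Conclusion and outlook}\label{sec6}

The central limit theorem for multipower variation of $\BSS$ processes follows
from It\^o's formula and four classical results, listed in
Section~\ref{sec7.1}. The proof of Theorem~\ref{th1} uses only that $f$ is even
and satisfies \eqref{holder}, so it also covers, for example, powers of higher
order differences of the array. We have not revisited the laws of large numbers
in \cite{BCP}, which hold under weaker assumptions. Since \eqref{normal} is an
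explicit bound, it may be useful in the study of rates of convergence.

\section{Proofs}\label{sec7}

The argument has three parts.
\begin{enumerate}
\item[(i)] We bound the moments and the characteristic function of an even
Gaussian functional by a Hessian (Lemma~\ref{lem1}), and we compare
$\Delta_i^nY$ with $\sigma_u\Delta_i^nG$ (Lemma~\ref{lem2}).
\item[(ii)] We estimate the Hessian of a multipower variation, which gives
Theorem~\ref{th1}.
\item[(iii)] We integrate the volatility against $S^n$, which gives
Theorem~\ref{th2}.
\end{enumerate}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $|\cdot|_{\op}$
for the operator norm, and $\|\cdot\|_q=E[|\cdot|^q]^{1/q}$. Constants $C$,
$C_q$ never depend on $n$.

\subsection{Some elements of stochastic analysis}\label{sec7.1}

Let $\xi$ be a standard Brownian motion in $\R^M$. We use the following facts.

\emph{Burkholder's inequality.} For $q\ge2$ and a predictable vector- or
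matrix-valued process $H$,
\begin{equation}\label{bdg}
\Bigl\|\int H_s\,\dd\xi_s\Bigr\|_q^2
\le C_q\Bigl\|\int|H_s|^2\,\dd s\Bigr\|_{q/2}\le C_q\int\|H_s\|_q^2\,\dd s .
\end{equation}
The constant does not depend on the dimensions \cite[Chapter 7]{DZ}.

\emph{The Gaussian Poincar\'e inequality.} If $\psi$ is locally Lipschitz and
of polynomial growth, then
$\var\psi(\xi_t)\le tE[|\nabla\psi(\xi_t)|^2]$.

\emph{Kolmogorov's criterion.} If $\|N_t-N_s\|_q\le C_q|t-s|^\alpha$ for all
$q$, then $N$ has a version in $\mathcal C^\eta$ for every $\eta<\alpha$. A
family of such processes with $N_0=0$ and common constants $C_q$ is tight in
$\mathcal C^\eta$.

\emph{Young's theorem} \cite{You}. If $\eta+\eta'>1$, the Riemann--Stieltjes
integral $(w,x)\mapsto\int_0^\cdot w\,\dd x$ is a well-defined continuous map
from $\mathcal C^{\eta'}\times\mathcal C^\eta$ to $C([0,T])$.

We also recall that if $S^n\to S$ stably in a Polish space, then
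$(w,S^n)\to(w,S)$ stably for every $\mathcal F$-measurable random element $w$
of a Polish space, and that continuous maps preserve stable convergence
\cite{HL}.

\subsection{Preliminary results}

Let $\Phi\colon\R^M\to\R$ be even, continuous and of polynomial growth. For
$0\le s<1$ put
\[
\Phi_s(x)=E[\Phi(x+\xi_1-\xi_s)],\qquad K_s=\nabla^2\Phi_s(\xi_s),\qquad
F=\Phi(\xi_1)-E[\Phi(\xi_1)].
\]

\begin{lemma}\label{lem1}
For $q\ge2$, with $C_q$ depending only on $q$,
\begin{equation}\label{moment}
\|F\|_q^2\le C_q\int_0^1(1-s)\|K_s\|_q^2\,\dd s .
\end{equation}
If $\tilde F$ and $\tilde K$ come from a second such function, then
\begin{equation}\label{iso}
E[F\tilde F]=\int_0^1(1-s)E[\tr(K_s\tilde K_s)]\,\dd s .
\end{equation}
For $h\in\R^M$ and $v=E[F^2]+|h|^2$,
\begin{equation}\label{normal}
\bigl|E[\ee^{\ii(F+h\cdot\xi_1)}]-\ee^{-v/2}\bigr|^2
\le2v\int_0^1\min\Bigl\{E|K_t|_{\op}^2,\ \int_0^tE|K_s|^2\,\dd s\Bigr\}\,\dd t .
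\end{equation}
\end{lemma}

\begin{proof}
For $s<1$ the functions $\Phi_s$ and $\nabla\Phi_s$ are smooth, have
derivatives of polynomial growth, and solve the backward heat equation. Since
$\Phi_0$ is even, $\nabla\Phi_0(0)=0$. It\^o's formula gives
\[
N_t:=\Phi_t(\xi_t)-\Phi_0(0)+h\cdot\xi_t=\int_0^tH_s\cdot\dd\xi_s,\qquad
H_t:=h+\nabla\Phi_t(\xi_t)=h+\int_0^tK_s\,\dd\xi_s .
\]
As $t\uparrow1$, the martingale $N_t$ converges in every $L^q$ to
$N_1=F+h\cdot\xi_1$. Take $h=0$. Applying \eqref{bdg} twice gives
\eqref{moment}, and applying the It\^o isometry twice gives \eqref{iso}.

For general $h$ let $v_t=E[N_t^2]=\int_0^tE|H_s|^2\,\dd s$. We have $v_1=v$,
because $F$ is even in $\xi_1$ and $h\cdot\xi_1$ is odd. The process
$\exp(\ii N_t-(v-v_t)/2)$ has modulus at most one, and It\^o's formula applied
to it yields
\[
\bigl|E[\ee^{\ii N_1}]-\ee^{-v/2}\bigr|
\le\frac12\int_0^1E\bigl||H_t|^2-E|H_t|^2\bigr|\,\dd t .
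\]
If $H_t'$ is an independent copy of $H_t$, the integrand is at most
\[
E\bigl||H_t|^2-|H_t'|^2\bigr|\le(2\var|H_t|)^{1/2}\cdot2\|H_t\|_2 .
\]
By the Cauchy--Schwarz inequality in $t$, the left side of \eqref{normal} is
therefore at most $2v\int_0^1\var|H_t|\,\dd t$. The gradient of
$x\mapsto|h+\nabla\Phi_t(x)|$ has length at most $|\nabla^2\Phi_t(x)|_{\op}$,
so $\var|H_t|\le E|K_t|_{\op}^2$ by the Poincar\'e inequality. Also
$\var|H_t|\le E|H_t-h|^2=\int_0^tE|K_s|^2\,\dd s$.
\end{proof}

The second lemma concerns the setting of Section~\ref{sec4.1}. Under (CLT) the
integral \eqref{J} is a.s.\ finite for $t=0$ too, since
$J_0\le2J_1+2\int_1^\infty g'(s)^2(\sigma_{1-s}-\sigma_{-s})^2\,\dd s$ and the
last integral has finite mean. So the events
\[
\Omega_\ell=\Bigl\{J_0\le\ell,\ \sup_{0\le u\le T}|\sigma_u|\le\ell\Bigr\}
\]
satisfy $P(\Omega_\ell)\to1$ as $\ell\to\infty$.

\begin{lemma}\label{lem2}
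Assume \textup{(CLT)}. There is $\vartheta>1/(2a)$ such that
$(n\tau_n)^{-1}\le Cn^{-\vartheta}$ and
\[
\bigl\|1_{\Omega_\ell}\bigl(\Delta_i^nY/\tau_n-\sigma_uX_{i,n}\bigr)\bigr\|_q
\le C_{q,\ell}\,n^{-\vartheta}
\]
for all $q\ge2$, $u\in(0,T]$ and $i$ with $u\le i/n\le u+k/n$. In particular,
$\|1_{\Omega_\ell}\Delta_i^nY/\tau_n\|_q\le C_{q,\ell}$ for these $i$.
\end{lemma}

\begin{proof}
Let $\theta=\min(\gamma,-\lambda/2)>1/(2a)$, and choose an integer $L$ so large
that $\vartheta=\theta(1-1/L)>1/(2a)$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\,(n\tau_n)^2\pi^n((n^{-1/L},\infty))
\ge\int_0^\infty g'(x)^2\,\dd x>0 .
\]
Together with \eqref{tail} this gives $(n\tau_n)^{-1}\le Cn^{-\vartheta}$.

With $t=i/n$, we have to estimate
\[
\int_{-\infty}^t\phi_n(t-s)\sigma_s\,W(\dd s)
-\sigma_u\int_{-\infty}^t\phi_n(t-s)\,W(\dd s).
\]
Cut both integrals at $s_0=-b$, $s_j=t-n^{-j/L}$ for $0<j<L$, and $s_L=t$. For
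$0\le j<L$ the interval $I=(s_j,s_{j+1}]$ contributes
\begin{equation}\label{piece}
\int_I\phi_n(t-s)(\sigma_s-\sigma_{s_j})\,W(\dd s)
+(\sigma_{s_j}-\sigma_u)\int_I\phi_n(t-s)\,W(\dd s).
\end{equation}
Both increments of $\sigma$ span a time of at most $Cn^{-j/L}$. Moreover
$\int_I\phi_n^2(t-s)\,\dd s\le Cn^{-2\theta(1-(j+1)/L)}$, by \eqref{tail} if
$j<L-1$ and because $\pi^n$ has mass one if $j=L-1$. Apply \eqref{bdg} to the
first term of \eqref{piece} and the Cauchy--Schwarz inequality to the second.
By \eqref{smooth}, the $L^q$ norm of \eqref{piece} is at most
\[
C_q\,n^{-\theta j/L}\,n^{-\theta(1-(j+1)/L)}=C_q\,n^{-\vartheta}.
\]

For $s<-b$, monotonicity of $|g'|$ and $t\ge1/n$ give
$|\phi_n(t-s)|\le|g'(-s)|/(n\tau_n)$. Hence
$\int_{-\infty}^{-b}\phi_n(t-s)\sigma_s\,W(\dd s)$ has quadratic variation at
most $\ell(n\tau_n)^{-2}$ on $\Omega_\ell$. Stopping it when the quadratic
variation exceeds this level does not change it on $\Omega_\ell$, so by
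\eqref{bdg} its $L^q$ norm on $\Omega_\ell$ is at most $C_{q,\ell}/(n\tau_n)$.
The same bound holds for
$\sigma_u\int_{-\infty}^{-b}\phi_n(t-s)\,W(\dd s)$, since
$|\sigma_u|\le\ell$ on $\Omega_\ell$ and the integral is centered Gaussian with
variance at most $C(n\tau_n)^{-2}$. Adding the $L+1$ contributions proves the
lemma.
\end{proof}

Finally, interpolation is harmless. For random vectors $U_i$, possibly
depending on $n$, with $\|U_i\|_4\le C$, we have
\begin{equation}\label{interp}
\sqrt n\sup_{t\le T}\Bigl|\frac1n\sum_{i=1}^{[nt]-k+1}U_i
-\int_0^tU_{\lceil nu\rceil}\,\dd u\Bigr|
\le\frac k{\sqrt n}\max_{i\le\lceil nT\rceil}|U_i|
\stackrel{P}{\longrightarrow}0,
\end{equation}
because the fourth moment of the bound is $\mathrm O(1/n)$.

\subsection{Proof of Theorem \ref{th1}}\label{sec7.3}

Fix a step function $c\colon\R\to\R^d$ that vanishes outside $[0,T]$, and let
$c_i$ be its average over $((i-1)/n,i/n]$. Sums over $i$ run from $1$ to
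$\lceil nT\rceil$. We study
\[
F_n=\int_0^Tc(u)\cdot\dd S_u^n
=\frac1{\sqrt n}\sum_ic_i\cdot\bigl(f(\bX_i)-\rho^{(n)}\bigr).
\]
Fix also a centered variable $U$ that is jointly Gaussian with each row of the
array; $U=0$ is always allowed.

\medskip\noindent\emph{Step 1: the Hessian.}
Let $M=\lceil nT\rceil+k$. Choose $h,e_1,\dots,e_{M-1}\in\R^M$ whose Gram matrix
is the covariance matrix of $(U,X_{1,n},\dots,X_{M-1,n})$. In computing the law
of $(F_n,U)$ we may take $U=h\cdot\xi_1$ and $\bX_i=\Lambda_i\xi_1$, where
$\Lambda_i$ has rows $e_i,\dots,e_{i+k-1}$. We apply Lemma~\ref{lem1} to
$\Phi(x)=n^{-1/2}\sum_ic_i\cdot f(\Lambda_ix)$. With $\zeta\sim N(0,\Sigma_n)$
and $f_{j,s}(y)=E[f_j(y+\sqrt{1-s}\,\zeta)]$, the chain rule gives
\begin{equation}\label{K}
K_s=\mathcal K(D):=\frac1{\sqrt n}\sum_i\Lambda_i^\top D_i\Lambda_i,\qquad
D_i=\sum_{j=1}^dc_i^j\,(\nabla^2f_{j,s})(\Lambda_i\xi_s).
\end{equation}
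Differentiating the Gaussian density twice, we get
\[
\nabla^2f_{j,s}(y)=\frac1{1-s}E\Bigl[\bigl(f_j(y+\sqrt{1-s}\,\zeta)-f_j(y)\bigr)
\bigl(\Sigma_n^{-1}\zeta\zeta^\top\Sigma_n^{-1}-\Sigma_n^{-1}\bigr)\Bigr];
\]
the term $f_j(y)$ may be inserted because the second factor has mean zero. The
matrices $\Sigma_n^{-1}$ are bounded, as they converge to $\Sigma^{-1}$. So
\eqref{holder} implies, for every $q\ge2$,
\begin{equation}\label{D}
\|(\nabla^2f_{j,s})(\Lambda_i\xi_s)\|_q\le C_q(1-s)^{a/2-1}.
\end{equation}

\medskip\noindent\emph{Step 2: two matrix inequalities.}
There are numbers $\delta_n\to0$ such that, for arbitrary symmetric $k\times k$
matrices $D_i$,
\begin{equation}\label{two}
|\mathcal K(D)|^2\le\frac Cn\sum_i|D_i|^2,\qquad
|\mathcal K(D)|_{\op}\le\delta_n\max_i|D_i| .
\end{equation}
Indeed, the entries of $\Lambda_i\Lambda_{i'}^\top$ are correlations, so
$|\Lambda_i\Lambda_{i'}^\top|^2\le R(i-i')$, where
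$R(l)=k\sum_{|l'|<k}\mathrm r(|l+l'|)$ is summable over $\mathbb Z$. Hence
\begin{equation}\label{trace}
\bigl|\tr(\Lambda_i^\top D_i\Lambda_i\,\Lambda_{i'}^\top D_{i'}\Lambda_{i'})\bigr|
\le R(i-i')|D_i||D_{i'}| .
\end{equation}
Summing over $i,i'$ and using $2|D_i||D_{i'}|\le|D_i|^2+|D_{i'}|^2$ gives the
first inequality. For the second, let $x$ be a unit vector. Then
\[
|x^\top\mathcal K(D)x|\le\frac k{\sqrt n}\max_i|D_i|\sum_{l=1}^{M-1}(e_l\cdot x)^2 .
\]
The last sum is at most the largest eigenvalue of the Gram matrix of the $e_l$,
and hence at most the largest absolute row sum of that matrix. So we may take
$\delta_n=2kn^{-1/2}\sum_{l=0}^M\mathrm r(l)^{1/2}$. For any $l_0$, the
Cauchy--Schwarz inequality gives
$\limsup_n\delta_n^2\le C\sum_{l>l_0}\mathrm r(l)$. Thus $\delta_n\to0$.

\medskip\noindent\emph{Step 3: tightness.}
By \eqref{D}, \eqref{two} and Minkowski's inequality,
\begin{equation}\label{HS}
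\|K_s\|_q^2\le\frac Cn\sum_i\|D_i\|_q^2\le C_q(1-s)^{a-2}\int_0^T|c(u)|^2\,\dd u ,
\end{equation}
with $C_q$ independent of $c$. Since $a>0$, \eqref{moment} yields
$\|F_n\|_q^2\le C_q\int|c|^2$. In particular
$\|S_t^n-S_u^n\|_q\le C_q|t-u|^{1/2}$ for all $q$, so $(S^n)$ is tight in
$\mathcal C^\eta$ for $\eta<1/2$.

\medskip\noindent\emph{Step 4: the variance.}
Let $\Gamma_n(l)=\cov(f(\bX_i),f(\bX_{i+l}))$, and define $\Gamma(l)$ in the
same way from $Q$. Apply \eqref{iso} to the functions $f_j(\Lambda_ix)$ and
$f_{j'}(\Lambda_{i+l}x)$. By \eqref{D} and \eqref{trace},
$|\Gamma_n(l)|\le CR(l)$. For fixed $l$ we have $\Gamma_n(l)\to\Gamma(l)$,
because $r_n\to\rho$ and $f$ is continuous with polynomial growth. Dominated
convergence gives
\[
E[F_n^2]=\sum_{l\in\mathbb Z}\frac1n\sum_ic_i^\top\Gamma_n(l)c_{i+l}
\longrightarrow v_c:=\int_0^Tc(u)^\top\beta c(u)\,\dd u,\qquad
\beta=\sum_{l\in\mathbb Z}\Gamma(l).
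\]
As $\Gamma$ is absolutely summable, this $\beta$ is the limit in \eqref{beta}.

\medskip\noindent\emph{Step 5: normality and stability.}
Fix $s<1$ and split the sum \eqref{K} according to whether
$|D_i|^2\le1/\delta_n$. Use the second inequality of \eqref{two} for the terms
where this holds, and the first for the others. By \eqref{D} with $q=4$,
\[
E|K_s|_{\op}^2\le2\delta_n+\frac Cn\sum_i
E\bigl[|D_i|^21_{\{|D_i|^2>1/\delta_n\}}\bigr]
\le2\delta_n+\frac{C\delta_n}n\sum_iE|D_i|^4\longrightarrow0 .
\]
So the integrand in \eqref{normal} tends to zero for each $t<1$. By \eqref{HS}
it is at most a constant times $\int_0^t(1-s)^{a-2}\,\dd s$, which is integrable
over $t\in(0,1)$. Dominated convergence and Step 4 now give
\begin{equation}\label{char}
E[\ee^{\ii F_n}\ee^{\ii U}]\longrightarrow\ee^{-v_c/2}E[\ee^{\ii U}].
\end{equation}
With $U=0$, this is convergence of the finite-dimensional distributions of
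$S^n$ to those of $\beta^{1/2}B$. Step 3 upgrades it to convergence in
$\mathcal C^\eta$.

Suppose that the whole array is jointly Gaussian, and let $\mathcal G$ be the
$\sigma$-field it generates. Then $U$ may be any finite linear combination of
its entries, and the variables $\ee^{\ii U}$ span a dense subspace of
$L^1(\mathcal G)$. So \eqref{char} holds with $\ee^{\ii U}$ replaced by any
element of $L^1(\mathcal G)$ and, by conditioning on $\mathcal G$, by any
element of $L^1(\mathcal F)$. Together with tightness, this is stable
convergence with a limit independent of $\mathcal F$. The assertions about
\eqref{step} follow from \eqref{interp}. \qed

\subsection{Proof of Theorem \ref{th2}}\label{sec7.4}

\emph{Step 1: the limit.}
Put $w_u^j=|\sigma_u|^{p_+^j}$, and choose $\eta<1/2<\eta'<\gamma a$ with
$\eta+\eta'>1$. The c\`adl\`ag process $\sigma$ is indistinguishable from its
continuous version, and $x\mapsto|x|^{p_+^j}$ is locally $a$-H\"older. So
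$w^j\in\mathcal C^{\eta'}$ a.s., by \eqref{smooth}. The array
$(\Delta_i^nG/\tau_n)$ is jointly Gaussian. Theorem~\ref{th1} and Young's
theorem therefore give, in the uniform topology,
\begin{equation}\label{young}
\Bigl(\int_0^tw_u^j\,\dd S_u^{n,j}\Bigr)_{1\le j\le d}
\stackrel{\mathrm{st}}{\longrightarrow}
\Bigl(\int_0^tw_u^j\,\dd(\beta^{1/2}B)_u^j\Bigr)_{1\le j\le d}.
\end{equation}
The right side is a limit of Riemann sums. Given $\mathcal F$, it is thus a
continuous centered Gaussian process with independent increments and covariance
$\int_0^tA_u\,\dd u$. This is also the conditional law of the right side of
\eqref{main}.

\medskip\noindent\emph{Step 2: the case $Z_1=0$.}
Let $\bY_i=(\Delta_i^nY,\dots,\Delta_{i+k-1}^nY)/\tau_n$. By homogeneity,
$w_u^jf_j(x)=f_j(\sigma_ux)$, and so
\begin{multline*}
\sqrt n\int_0^t\bigl(f_j(\bY_{\lceil nu\rceil})-\rho_j^{(n)}w_u^j\bigr)\,\dd u\\
=\int_0^tw_u^j\,\dd S_u^{n,j}
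+\sqrt n\int_0^t\bigl(f_j(\bY_{\lceil nu\rceil})
-f_j(\sigma_u\bX_{\lceil nu\rceil})\bigr)\,\dd u .
\end{multline*}
By \eqref{holder}, the Cauchy--Schwarz inequality and Lemma~\ref{lem2},
\[
E\Bigl[1_{\Omega_\ell}\sqrt n\int_0^T
\bigl|f(\bY_{\lceil nu\rceil})-f(\sigma_u\bX_{\lceil nu\rceil})\bigr|\,\dd u\Bigr]
\le C_\ell\,n^{1/2-a\vartheta}\longrightarrow0 .
\]
Lemma~\ref{lem2} also allows us to use \eqref{interp} with
$U_i=1_{\Omega_\ell}f(\bY_i)$. Since $P(\Omega_\ell)\to1$, the left sides of
\eqref{main} and \eqref{young} differ by a process that tends to zero in
probability, uniformly on $[0,T]$. This proves \eqref{main} for $Z=Y$.

\medskip\noindent\emph{Step 3: the drift.}
Fix $j$, write $p_l=p_l^j$, and discard the coordinates with $p_l=0$. For all
$x$ and $y$,
\begin{equation}\label{drift}
|f_j(x+y)-f_j(y)|\le
C\sum_{I\ne\emptyset}\prod_{l\in I}|x_l|^{p_l}\prod_{l\notin I}|y_l|^{p_l}
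+C\sum_{l:\,p_l>1}|x_l||y_l|^{p_l-1}\prod_{l'\ne l}|y_{l'}|^{p_{l'}},
\end{equation}
where $I$ runs over sets of coordinates. To see this, let
$I=\{l:|x_l|\ge|y_l|\}$. If $I\ne\emptyset$, both $f_j(x+y)$ and $f_j(y)$ are
at most $2^{p_+^j}$ times the product indexed by $I$. If $I=\emptyset$, the
left side equals
\[
f_j(y)\Bigl|\prod_l|1+x_l/y_l|^{p_l}-1\Bigr|
\le Cf_j(y)\sum_l|x_l/y_l|^{p_l\wedge1},
\]
and each term of this bound occurs on the right of \eqref{drift}.

Take for $x$ and $y$ the vectors of $k$ consecutive increments of $Z_1$ and of
$Y$, divided by $\tau_n$, and sum over $i$. Conditions (D1) and (D2) give
$\sqrt n\sup_{t\le T}|V(Z)_t^n-V(Y)_t^n|\stackrel{P}{\longrightarrow}0$, and the
theorem follows from Step 2. \qed

\end{document}
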